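\documentclass[12pt,twoside,final]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Har}{\mathrm{Har}_+(\mathbb{D})}
\newcommand{\eps}{\varepsilon}
\newcommand{\oD}{\overline{D}}

\title[The exact invertibility threshold]{The exact invertibility threshold for Nevanlinna quotient algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N$ be the Nevanlinna class and let $B$ be a Blaschke product with zeros $\Lambda$. We characterize the positive harmonic functions $H$ such that every $f$ in the unit ball of $H^\infty$ with $|f|\ge e^{-H}$ on $\Lambda$ is invertible in $\N/B\N$. For large $H$, and up to multiplying $H$ by constants, Nicolau and Thomas related this property to the existence of a harmonic majorant of $-\log|B|$ on $\{z:\rho(z,\Lambda)\ge e^{-H(z)}\}$. We show that, for every $H$, each of the two properties for $H+\eps$ implies the other for $H$, and that both implications fail for $\eps=0$. The main tool is that a locally bounded function has a harmonic majorant as soon as it has one on every thin sequence. Quotients of the Smirnov class by arbitrary inner functions are also treated.
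\end{abstract}

\maketitle

\section{Introduction}

Let $\Har$ be the cone of positive harmonic functions in the unit disc $\D$. We say that a function $\varphi$ has a \emph{harmonic majorant} on $E\subset\D$ if $\varphi\le U$ on $E$ for some $U\in\Har$. The Nevanlinna class $\N$ consists of the analytic functions $f$ for which $\log|f|$ has a harmonic majorant on $\D$. Its units are its zero-free elements, so every nontrivial principal ideal is generated by a Blaschke product $B$. Let $\Lambda$ be the zero sequence of $B$, with multiplicities. If $f$ is invertible in $\N/B\N$, that is, if $fg=1+Bh$ with $g,h\in\N$, then $|f|\ge e^{-H}$ on $\Lambda$ for some $H\in\Har$. This paper determines the functions $H$ for which such an estimate forces invertibility. Here $f$ is normalized, by multiplication by a unit, to lie in the unit ball of the algebra $H^\infty$ of bounded analytic functions.

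We begin with the bounded case. Write
\[
\rho(z,a)=\left|\frac{z-a}{1-\bar az}\right|,\qquad D(a,r)=\{z\in\D:\rho(z,a)<r\}.
\]
For a Blaschke sequence $A$ of distinct points, let $B_A$ be its Blaschke product and put
\[
\delta_A(a)=\prod_{b\in A\setminus\{a\}}\rho(a,b),\qquad a\in A.
\]
The sequence is \emph{interpolating} if $\inf_A\delta_A>0$, which is Carleson's condition (see \cite[Chapter VII]{Ga}). It is \emph{thin} if moreover $\delta_A(a)\to1$ as $|a|\to1$. For an inner function $I$, Gorkin, Mortini and Nikolski \cite{GMN} showed that a positive lower bound for $|f|$ on the zeros of $I$ always implies invertibility in $H^\infty/IH^\infty$ if and only if $|I|$ is bounded below at each fixed positive pseudohyperbolic distance from its zeros. Nikolski and Vasyunin \cite{NV} constructed, for any $0<\delta<1$, a Blaschke product for which lower bounds larger than $\delta$ give invertibility in the unit ball and smaller ones do not. See \cite{BNOT} for lower bounds close to $1$.

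In the Nevanlinna class we shall rely on the Corona Theorem of Mortini \cite{M}: functions $f_1,\dots,f_n\in\N$ generate $\N$ as an ideal if and only if $-\log(|f_1|+\dots+|f_n|)$ has a harmonic majorant on $\D$. Our problem concerns the following two classes, the second of which was introduced in \cite{NT}.

\begin{definition}
Let $B$ be a Blaschke product with zeros $\Lambda$ and let $H\in\Har$. We write $H\in\cI(B)$ if every $f\in H^\infty$ with $\|f\|_\infty\le1$ and $|f|\ge e^{-H}$ on $\Lambda$ is invertible in $\N/B\N$. We write $H\in\cH(B)$ if $-\log|B|$ has a harmonic majorant on $\{z\in\D:\rho(z,\Lambda)\ge e^{-H(z)}\}$.
\end{definition}

Both classes are stable under passing to smaller functions. Massaneda, Nicolau and Thomas \cite{MNT} proved that either of them is all of $\Har$ exactly when $\Lambda$ is a finite union of interpolating sequences for $\N$. For an individual $H$, the best result we know is due to Nicolau and Thomas \cite[Theorem 1]{NT} (see also the survey \cite{MT}): there are universal constants $c,C,C_0>0$ such that
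\begin{equation}\label{NT}
\begin{aligned}
H\in\cH(B)&\ \Longrightarrow\ cH\in\cI(B),\\
CH\in\cI(B)\text{ and }H\ge C_0H_\Lambda&\ \Longrightarrow\ H\in\cH(B).
\end{aligned}
\end{equation}
Here $H_\Lambda$ is the sum, over $\lambda\in\Lambda$, of the Poisson integrals of the indicator functions of the Privalov shadows of the points $\lambda$. Our first result removes the size restriction and reduces the loss to an arbitrarily small additive constant.

\begin{theorem}\label{sharp}
Let $B$ be a Blaschke product and let $H,\tilde H\in\Har$. Assume that there are $\eps,M>0$ such that $\tilde H(z)\ge H(z)+\eps$ whenever $H(z)\ge M$.
\begin{enumerate}[(a)]
\item If $\tilde H\in\cH(B)$, then $H\in\cI(B)$.
\item If $\tilde H\in\cI(B)$, then $H\in\cH(B)$.
\end{enumerate}
\end{theorem}

One may take $\tilde H=H+\eps$ or $\tilde H=(1+\eps)H$. Thus \eqref{NT} holds for all $c<1$, all $C>1$ and all $H$. Theorem \ref{sharp} is deduced from the following description of $\cI(B)$, in which nothing is lost and which covers any number of generators.

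\begin{theorem}\label{exact}
Let $B$ be a Blaschke product with zeros $\Lambda$ and let $H\in\Har$. The following are equivalent.
\begin{enumerate}[(a)]
\item $H\in\cI(B)$.
\item Whenever $f_1,\dots,f_n\in H^\infty$ satisfy $\sum|f_i|^2\le1$ on $\D$ and $\sum|f_i|^2\ge e^{-2H}$ on $\Lambda$, there are $g_1,\dots,g_n,h\in\N$ with $\sum f_ig_i=1+Bh$.
\item The function $-\log|B|$ has a harmonic majorant on every interpolating sequence $A$ such that $|B_A|\ge e^{-H}$ on $\Lambda$.
\item The function $-\log|B|$ has a harmonic majorant on every interpolating sequence $A$ such that
\begin{equation}\label{star}
\delta_A(a)\,\rho(a,\lambda)\ge e^{-H(\lambda)}\quad\text{for all }a\in A,\ \lambda\in\Lambda\text{ with }\rho(a,\lambda)\le\tfrac12.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (d) differs from $H\in\cH(B)$ in two respects: the factor $\delta_A(a)$ is present, and $H$ is evaluated at $\lambda$ instead of $a$. It is natural to hope that these differences are immaterial and that $\cI(B)=\cH(B)$. Both inclusions turn out to be false, so the values $c=1$ and $C=1$ are not allowed in \eqref{NT} for general $H$.

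\begin{theorem}\label{examples}
\begin{enumerate}[(a)]
\item For every unbounded $H\in\Har$ there is a Blaschke product $B$ with $H\in\cI(B)\setminus\cH(B)$.
\item For $H(z)=(1-|z|^2)/|1-z|^2$ there is a Blaschke product $B$ with $H\in\cH(B)\setminus\cI(B)$.
\end{enumerate}
\end{theorem}

These results give a precise counterpart of the theorem of Nikolski and Vasyunin. Define the \emph{invertibility threshold} of $B$ at level $H$ by
\[
\delta(B,H)=\inf\{\gamma\in(0,1]:H+\log(1/\gamma)\in\cI(B)\},
\]
where the infimum of the empty set is taken to be $1$.

\begin{corollary}\label{threshold}
For every $B$ and $H$, the number $\delta(B,H)$ is the infimum of those $\gamma\in(0,1]$ for which $-\log|B|$ has a harmonic majorant on $\{z:\rho(z,\Lambda)\ge\gamma e^{-H(z)}\}$. If $H$ is unbounded and $0<\delta\le1$, there is a Blaschke product $B$ with $\delta(B,H)=\delta$.
\end{corollary}

In \cite[Theorem 3]{NT} it was shown that $\cH(B)$ can separate $H$ from $(1+\eta)H$. The constants in \eqref{NT} prevent one from transferring that statement to $\cI(B)$.

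The two classes do agree at $H$ if the zeros are not too crowded, and we can find the critical amount of crowding. Let $n_\Lambda(z)$ be the number of points of $\Lambda$ in the closed disc $\oD(z,1/2)$.

\begin{theorem}\label{range}
\begin{enumerate}[(a)]
\item Let $H\in\Har$ and assume that $n_\Lambda\le Ce^{pH}$ on $\D$ for some $C>0$ and $0<p<2$. Then $H\in\cI(B)$ if and only if $H\in\cH(B)$. In that case all positive multiples of $H$ belong to both classes.
\item The equivalence fails for $p=2$.
\end{enumerate}
\end{theorem}

The restriction $H\ge C_0H_\Lambda$ in \eqref{NT} forces the much stronger bound $n_\Lambda\le CH$. It appears because the function used in \cite{NT} to test invertibility has a zero in every Whitney square near $\Lambda$. Our last result allows us to use far fewer zeros. For a finite set $A\subset\D$, let
\[
\beta(A)=\max_{\zeta\in\T}\sum_{a\in A}\frac{(1-|a|^2)^2}{|\zeta-a|^2}.
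\]

\begin{theorem}\label{test}
Let $\varphi\colon\D\to[0,\infty)$ be locally bounded. The following are equivalent.
\begin{enumerate}[(a)]
\item $\varphi$ has a harmonic majorant on $\D$.
\item $\varphi$ has a harmonic majorant on every thin sequence.
\item The sums $\sum_{a\in A}(1-|a|^2)\varphi(a)$, over the finite sets $A$ with $\beta(A)\le9$, are bounded.
\end{enumerate}
\end{theorem}

The closest earlier result is the dual criterion of Hartmann, Massaneda, Nicolau and Thomas \cite[Theorem 1.4]{HMNT}, in which $\varphi$ is integrated against all measures with bounded Poisson balayage. That paper also contains a dyadic model due to Borichev, and a different characterization is given in \cite{BNT}. The new step is to replace a measure by a sparse set of points with the fixed weights $1-|a|^2$.

Theorem \ref{test} is proved first, in Section 2. Sections 3 and 4 contain the proofs of Theorems \ref{sharp}--\ref{range}, and Section 5 deals with the Smirnov class. The letters $c$ and $C$ stand for positive constants which may change from line to line. Results of \cite{NT} are numbered as in the arXiv version.

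\section{Theorem 5}

We first fix some notation. Put $w(a)=1-|a|^2$ and $a^*=a/|a|$, with $0^*=1$. The Green function $G(z,a)=-\log\rho(z,a)$ satisfies
\begin{equation}\label{green}
\frac{1-\rho^2}{2}\le G(z,a)\le\frac{1-\rho^2}{2\rho^2},\qquad 1-\rho^2=\frac{w(z)w(a)}{|1-\bar az|^2},
\end{equation}
where $\rho=\rho(z,a)$. For a Blaschke sequence $A$ of distinct points, let
\[
G_A=\sum_{a\in A}G(\cdot,a)=-\log|B_A|,\qquad s_A(a)=\sum_{b\in A\setminus\{a\}}G(a,b)=-\log\delta_A(a).
\]
We use Harnack's inequality, $U(z)\le\frac{1+\rho(z,a)}{1-\rho(z,a)}U(a)$ for $U\in\Har$, throughout. The function
\[
K_a(z)=w(a)\operatorname{Re}\frac{1+\bar az}{1-\bar az}=w(a)\frac{1-|az|^2}{|1-\bar az|^2}
\]
is positive and harmonic near $\overline\D$. It satisfies $K_a(0)=w(a)$ and $K_a(z)\ge1-\rho(z,a)^2$. On $\T$ we have $K_a(\zeta)=w(a)^2/|\zeta-a|^2=w(a)P(a,\zeta)$, where $P$ is the Poisson kernel. In particular $K_a\le4$ and $K_a(a^*)\ge1$. The Herglotz representation gives
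\begin{equation}\label{herglotz}
\sum_{a\in A}w(a)U(a)\le\beta(A)U(0),\qquad U\in\Har,
\end{equation}
for every finite set $A$. Finally, for $\varphi\ge0$ let
\[
m(\varphi)=\inf\{U(0):U\in\Har,\ U\ge\varphi\text{ on }\D\}\in[0,\infty],
\]
and let $\varphi_L$ be equal to $\varphi$ where $\varphi>L$ and to $0$ elsewhere.

Three auxiliary results are needed. The first is a version of the splitting lemma of Hoffman and Mills; see \cite[Chapter X, \S1]{Ga}.

\begin{lemma}\label{split}
Let $A$ be a Blaschke sequence of distinct points and let $N\ge1$. Then $A$ can be partitioned into $N$ parts so that each part $A'$ satisfies $s_{A'}\le s_A/N$ on $A'$.
\end{lemma}

\begin{proof}
If $A$ is finite, choose the partition which minimizes the sum of $G(a,b)$ over the pairs of distinct points lying in the same part. If the inequality failed at $a$, moving $a$ to a suitable other part would decrease this sum. If $A$ is infinite, exhaust it by finite sets and pass to a subsequence along which the part containing each point is eventually constant.
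\end{proof}

We will often use the fact that a function without harmonic majorant on a finite union of sets has none on one of them.

The next lemma starts from the duality argument of \cite{HMNT}. It then applies random selection followed by deletion, the alteration method of \cite[Chapter 3]{AS}.

\begin{lemma}\label{round}
Let $\varphi\colon\D\to[0,\infty)$, $0<t<m(\varphi)$ and $0<\eps\le1/2$. There is a finite set $A\subset\{\varphi>0\}$ such that
\[
s_A\le\eps,\qquad\beta(A)\le9,\qquad\sum_{a\in A}w(a)\varphi(a)\ge\eps t/8.
\]
\end{lemma}

\begin{proof}
The family $\{U\in\Har:U(0)=t\}$ is compact and none of its members majorizes $\varphi$. Hence there is a finite set $X\subset\{\varphi>0\}$ on which none of them majorizes $\varphi$. The restrictions of the family to $X$ form a compact convex subset of $\mathbb R^X$, disjoint from $\{y:y_a\ge\varphi(a)\text{ for all }a\in X\}$. Separate these two sets strictly by a linear functional. Its coefficients are nonnegative, and we write them as $p_aw(a)$. Testing on $U=tP(\cdot,\zeta)$ and normalizing, we obtain
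\[
\max_{\T}\sum_{a\in X}p_aK_a=1,\qquad\sum_{a\in X}p_aw(a)\varphi(a)>t.
\]
Then $\sum p_aK_a\le1$ on $\overline\D$, and $p_a\le1$ because $K_a(a^*)\ge1$.

Form a random set $S\subset X$ by including each $a$ independently with probability $\eps p_a/4$. Let $A$ be the set of points $a\in S$ for which
\begin{equation}\label{keep}
\sum_{b\in S\setminus\{a\}}K_b(a)\le\eps\qquad\text{and}\qquad\sum_{b\in S\setminus\{a\}}K_b(a^*)\le\eps.
\end{equation}
Both sums are independent of the event $a\in S$ and have expectation at most $\eps/4$. By Markov's inequality, $a\in A$ with probability at least $\eps p_a/8$. Therefore some outcome satisfies $\sum_Aw(a)\varphi(a)\ge\eps t/8$. We fix such an outcome.

For distinct $a,b\in A$ we have $1-\rho(a,b)^2\le K_b(a)\le1/2$, so \eqref{green} gives $G(a,b)\le K_b(a)$. Hence $s_A\le\eps$. Given $\zeta\in\T$, let $a$ be a point of $A$ at the least Euclidean distance from $\zeta$. Since $|a-a^*|\le|a-\zeta|$, every $b\in A$ satisfies
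\[
|b-a^*|\le|b-\zeta|+|\zeta-a|+|a-a^*|\le3|b-\zeta|.
\]
Thus $K_b(\zeta)\le9K_b(a^*)$, and \eqref{keep} yields $\sum_{b\in A}K_b(\zeta)\le4+9\eps\le9$.
\end{proof}

\begin{lemma}\label{glue}
Let $\varphi\colon\D\to[0,\infty)$ be locally bounded. Let $0<\eps_n\le1/2$ and $t_n>0$, $n\ge1$, and assume that $m(\varphi_L)>t_n$ for all $L$ and $n$. Then there are disjoint finite sets $A_n\subset\{\varphi>n\}$ such that
\[
\beta(A_n)\le9,\qquad\sum_{a\in A_n}w(a)\varphi(a)\ge\eps_nt_n/8,
\]
and whose union $A$ satisfies $s_A\le\eps_n+2^{1-n}$ on $A_n$.
\end{lemma}

\begin{proof}
Suppose that $A_1,\dots,A_{n-1}$ have been chosen, and call their union $A^-$. By \eqref{green} there is $\eta>0$ such that any set $Y$ with $\sum_Yw(b)\le\eta$ is disjoint from $A^-$ and satisfies
\[
\sum_{a\in A^-}\sum_{b\in Y}G(a,b)\le2^{-n}.
\]
Since $\varphi$ is locally bounded, we can take $L\ge\max(n,2t_n/\eta)$ so large that $w\le\eta/2$ on $\{\varphi>L\}$. Lemma \ref{round}, applied to $\varphi_L$, $t_n$ and $\eps_n$, gives a finite set $Y\subset\{\varphi>L\}$. If $\sum_Yw(b)\le\eta$, put $A_n=Y$. Otherwise choose $A_n\subset Y$ with $\eta/2\le\sum_{A_n}w(b)\le\eta$; then $\sum_{A_n}w(b)\varphi(b)\ge L\eta/2\ge t_n$. This completes the induction. For $a\in A_n$ we get $s_A(a)\le\eps_n+\sum_{j\ge n}2^{-j}$.
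\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Clearly (a) implies (b), and (a) implies (c) by \eqref{herglotz}. Assume that (a) fails, so that $m(\varphi)=\infty$. Lemma \ref{round} shows that (c) fails. Since $\varphi\le\varphi_L+L$, we also have $m(\varphi_L)=\infty$ for all $L$. Lemma \ref{glue} with $\eps_n=2^{-n}$ and $t_n=4^n$ then produces a thin sequence $A$. By \eqref{herglotz}, a harmonic majorant $U$ of $\varphi$ on $A$ would satisfy $9U(0)\ge2^n/8$ for every $n$. So (b) fails too.
\end{proof}

Extending a function by zero and combining Theorem \ref{test} with Lemma \ref{split}, we obtain the form in which the theorem will be applied.

\begin{corollary}\label{extract}
Let $E$ be a relatively closed subset of $\D$, and let $\varphi\colon E\to[0,\infty)$ be continuous and have no harmonic majorant on $E$. For every $\eps>0$ there is an infinite sequence $A\subset E$ with $s_A\le\eps$ on which $\varphi$ has no harmonic majorant.
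\end{corollary}

\section{Theorems 1 and 2}

We start with three lemmas. Recall that a positive harmonic function is \emph{quasi-bounded} if it is the Poisson integral of an integrable function. This is the case for $\sum c_jK_{a_j}$ whenever $c_j>0$ and $\sum c_jw(a_j)<\infty$. The last assertion of the next lemma is \cite[Proposition 4.1]{HMNT}, and the first is close to \cite[Theorem 5]{NT}.

\begin{lemma}\label{away}
Let $B$ be a Blaschke product with zeros $\Lambda=\{\lambda_j\}$, and let $c_j\ge1$ satisfy $\sum c_jw(\lambda_j)<\infty$. Then $-\log|B|$ has a quasi-bounded harmonic majorant on $\{z:G(z,\lambda_j)\le c_j\text{ for all }j\}$. In particular it has one on $\{z:\rho(z,\Lambda)\ge\tau\}$ for each $\tau>0$.
\end{lemma}

\begin{proof}
On the first set we have $G(z,\lambda_j)\le2c_j(1-\rho(z,\lambda_j)^2)$. This follows from \eqref{green} if $\rho(z,\lambda_j)\ge1/2$, and is obvious otherwise. So $2\sum c_jK_{\lambda_j}$ is a majorant.
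\end{proof}

\begin{lemma}\label{potential}
Let $A$ be a Blaschke sequence of distinct points.
\begin{enumerate}[(a)]
\item If $s_A\le1/5$, then the discs $\oD(a,1/2)$, $a\in A$, are disjoint, and
\begin{equation}\label{local}
\tfrac15s_A(a)\le G_A(z)-G(z,a)\le5s_A(a),\qquad z\in\oD(a,1/2).
\end{equation}
\item Let the discs $\oD(a,r_a)$, $a\in A$, be disjoint and let $u\ge0$ be superharmonic in $\D$. If $u\ge G_A$ on all the circles $\partial D(a,r_a)$, then $u\ge G_A$ on $\D\setminus\bigcup_aD(a,r_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Distinct points of $A$ are at distance at least $e^{-1/5}>4/5$, so the discs are disjoint. The function $G_{A\setminus\{a\}}$ is nonnegative and harmonic in $D(a,3/4)$, and \eqref{local} is Harnack's inequality in that disc.

(b) For a finite subset $A_0\subset A$, apply the minimum principle to $u-G_{A_0}$ in $\D\setminus\bigcup_{a\in A_0}\oD(a,r_a)$, noting that $G_{A_0}$ vanishes on $\T$. Then let $A_0$ increase to $A$.
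\end{proof}

The third lemma says that $s_A$ cannot be too small too often. It is what makes an exact statement possible.

\begin{lemma}\label{weak}
Let $A$ be an infinite Blaschke sequence of distinct points. Then $s_A(a)\ge c\,w(a)$ on $A$ for some $c=c(A)>0$, and
\[
\sum_{a\in A}w(a)\log^+\frac1{s_A(a)}<\infty.
\]
Consequently $-\log s_A$ has a quasi-bounded harmonic majorant on $A$.
\end{lemma}

\begin{proof}
Fix $b_0\in A$. By \eqref{green}, $s_A(a)\ge w(a)w(b_0)/8$ for $a\ne b_0$. Since also $s_A(b_0)>0$, the first assertion follows.

Let $0<t\le\min(c,1/4)$ and $A_t=\{a\in A:s_A(a)\le t^2\}$. For $a\in A_t$, let $\Delta_a$ be the Euclidean disc with center $a$ and radius $R_a=w(a)/t$. Then $R_a\le t/c\le1$ and $1-|a|\le R_a/4$, so $\Delta_a$ contains an arc of $\T$ of length $R_a$. If $b\in A\setminus\{a\}$ and $|b-a|<2R_a$, then $|1-\bar ab|\le w(a)+2R_a\le3R_a$, and \eqref{green} gives
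\[
G(a,b)\ge\frac{w(a)w(b)}{18R_a^2}=\frac{t^2w(b)}{18w(a)}.
\]
Summing over these $b$, using $s_A(a)\le t^2$, and adding the term $b=a$, we get
\[
\sum_{b\in A,\ |b-a|<2R_a}w(b)\le19w(a)=19tR_a.
\]
Go through the discs $\Delta_a$ in order of decreasing radius, keeping each one that is disjoint from those already kept. Every $b\in A_t$ satisfies $|b-a|<2R_a$ for some disc $\Delta_a$ that is kept, and the radii of the discs kept add up to at most $2\pi$. Hence $\sum_{b\in A_t}w(b)\le38\pi t$. Integration of this estimate against $dt/t$ proves that the series converges. Since $K_a(a)\ge1$, the function $\sum_a\bigl(1+\log^+(1/s_A(a))\bigr)K_a$ is the required majorant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Obviously (b) implies (a). If (a) holds and $A$ is as in (c), then $B_Ag=1+Bh$ with $g,h\in\N$. So $-\log|B|=\log|h|$ on $A$, and (c) holds.

\medskip
(c) \emph{implies} (b). Let $F=(f_1,\dots,f_n)$ be as in (b), let $|F|$ be its Euclidean norm, and suppose that the equation has no solution. By the Corona Theorem for $\N$, the continuous function
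\[
\psi=\log^+\frac1{|F|+|B|}
\]
has no harmonic majorant on $\D$, hence none on $\{\psi\ge\log10\}$. Corollary \ref{extract} gives an infinite sequence $A$ such that $s_A\le1/5$, $|F|\le1/10$ on $A$, and $\psi$ has no harmonic majorant on $A$. We shall find $A''\subset A$ such that $\psi$ still has no majorant on $A''$ and $|B_{A''}|\ge|F|$ on $\Lambda$. Since $\psi\le-\log|B|$, this will contradict (c).

The first step is the following refinement of the Schwarz Lemma:
\begin{equation}\label{schwarz}
|F(z)|\le|F(a)|+\rho(z,a)e^{-s_A(a)/25},\qquad a\in A,\ z\in\oD(a,1/2).
\end{equation}
Fix $a\in A$ and a unit vector $v\in\mathbb C^n$, and let $f=\langle F,v\rangle$. By the Schwarz Lemma there is an analytic function $q$ with $|q|\le1$ and
\[
\rho(f(z),f(a))=\rho(z,a)|q(z)|,\qquad z\in\D.
\]
For $b\in A\setminus\{a\}$ we have $\rho(f(b),f(a))\le1/5$ and $\rho(b,a)\ge4/5$. Thus $|q(b)|\le1/4$, and hence $|q|\le2/3$ on $\oD(b,1/2)$. On the boundary of this disc, \eqref{local} gives
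\[
G_{A\setminus\{a\}}\le G_A\le\log2+1<5\log(3/2)\le-5\log|q|.
\]
By Lemma \ref{potential}(b) and \eqref{local}, we get $-5\log|q|\ge G_{A\setminus\{a\}}\ge s_A(a)/5$ on $\oD(a,1/2)$; this is trivial if $q\equiv0$. Now \eqref{schwarz} follows from $|f(z)|\le|f(a)|+\rho(f(z),f(a))$ by taking the supremum over $v$.

Next put $r_a=\frac12e^{-3H(a)}$ and
\[
A'=\{a\in A:|F(a)|\le r_as_A(a)/100\}.
\]
On $A\setminus A'$ we have $\psi\le3H+\log200-\log s_A$, which has a harmonic majorant there by Lemma \ref{weak}. So $\psi$ has no harmonic majorant on $A'$. Since $s/100+e^{-s/25}\le e^{-s/50}$ for $0\le s\le1/5$, estimate \eqref{schwarz} gives
\begin{equation}\label{small}
|F|\le r_ae^{-s_A(a)/50}\quad\text{on }\oD(a,r_a),\qquad a\in A'.
\end{equation}
These discs contain no point $\lambda\in\Lambda$, because such a point would satisfy $|F(\lambda)|\ge e^{-H(\lambda)}\ge e^{-3H(a)}>r_a$.

Finally, split $A'$ into $250$ parts by Lemma \ref{split}, and let $A''$ be a part on which $\psi$ has no harmonic majorant. For $a\in A''$, \eqref{local} and \eqref{small} show that on $\partial D(a,r_a)$
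\[
G_{A''}\le\log\frac1{r_a}+5s_{A''}(a)\le\log\frac1{r_a}+\frac{s_A(a)}{50}\le-\log|F|.
\]
The function $-\log|F|$ is nonnegative and superharmonic. By Lemma \ref{potential}(b), $|B_{A''}|\ge|F|$ outside the discs $D(a,r_a)$, $a\in A''$, and in particular on $\Lambda$.

\medskip
It remains to compare (c) and (d). The conditions they impose on $A$ pass to subsequences, so by Lemma \ref{split} we may assume in both that $s_A\le1/5$. Condition \eqref{star} reads
\begin{equation}\label{starlog}
G(a,\lambda)+s_A(a)\le H(\lambda)\qquad\text{whenever }\rho(a,\lambda)\le\tfrac12.
\end{equation}

(d) \emph{implies} (c). If $G_A\le H$ on $\Lambda$, then \eqref{local} gives $G(a,\lambda)+s_A(a)/5\le H(\lambda)$ whenever $\rho(a,\lambda)\le1/2$. By Lemma \ref{split}, $A$ is a union of five sequences which satisfy \eqref{starlog}, and (d) applies to each of them.

(c) \emph{implies} (d). Let $A$ satisfy \eqref{starlog}. If $a\in A$ and $H(a)\le3$, then $\rho(a,\Lambda)\ge e^{-9}$, and Lemma \ref{away} takes care of such points. So assume that $H>3$ on $A$. Split $A$ into five parts by Lemma \ref{split} and let $A'$ be one of them. If $a\in A'$ and $\lambda\in\Lambda\cap\oD(a,1/2)$, then \eqref{local} gives
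\[
G_{A'}(\lambda)\le G(a,\lambda)+s_A(a)\le H(\lambda).
\]
On $\partial D(a,1/2)$ we have $G_{A'}\le\log2+1/5<1<H$. By Lemma \ref{potential}(b), $G_{A'}\le H$ at the remaining points of $\Lambda$ as well. Thus (c) applies to $A'$.
\end{proof}

Theorems \ref{exact} and \ref{test} show that if $H\notin\cI(B)$, then the offending function $f$ can be taken to be a thin Blaschke product. After one of its zeros is removed, it satisfies $|f|>e^{-H}$ on $\Lambda$. So it makes no difference whether $\cI(B)$ is defined with a strict inequality, as in \cite{NT}, or not.

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\rho=\rho(z,z')$ and $H(z)\ge\log(1/\rho)$, then Harnack's inequality gives $H(z')\ge(1-2\rho)\log(1/\rho)$. For small $\rho$ this exceeds both $M$ and $\log(1/\rho)-\eps/2$. Hence there is $\tau\in(0,1/2)$ such that
\begin{equation}\label{swap}
\rho(z,z')<\tau\text{ and }H(z)\ge G(z,z')\quad\Longrightarrow\quad\tilde H(z')\ge G(z,z')+\eps/2.
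\end{equation}

(a) We verify condition (d) of Theorem \ref{exact}. Let $A$ satisfy \eqref{starlog}, let $a\in A$, and let $\lambda\in\Lambda$ be closest to $a$ for $\rho$. If $\rho(a,\lambda)<\tau$, then \eqref{swap} with $z=\lambda$ and $z'=a$ gives $\rho(a,\Lambda)\ge e^{-\tilde H(a)}$. Therefore
\[
A\subset\{z:\rho(z,\Lambda)\ge\tau\}\cup\{z:\rho(z,\Lambda)\ge e^{-\tilde H(z)}\}.
\]
The function $-\log|B|$ has a harmonic majorant on the first set by Lemma \ref{away}, and on the second by hypothesis.

(b) Suppose that $H\notin\cH(B)$, and let $L=3\max\{M,\log(1/\tau)+\eps/2\}$. By Lemma \ref{away}, $-\log|B|$ has no harmonic majorant on the closed set
\[
E=\{z:\rho(z,\Lambda)\ge e^{-H(z)},\ H(z)\ge L\}.
\]
By Corollary \ref{extract}, it has none on some sequence $A\subset E$ with $s_A\le\eps/2$. Let $a\in A$ and $\lambda\in\Lambda$ with $\rho(a,\lambda)\le1/2$. We claim that $\tilde H(\lambda)\ge G(a,\lambda)+\eps/2$. If $\rho(a,\lambda)<\tau$, this is \eqref{swap} with $z=a$ and $z'=\lambda$. Otherwise we use $H(\lambda)\ge L/3\ge M$ to get $\tilde H(\lambda)\ge L/3\ge G(a,\lambda)+\eps/2$. So $A$ satisfies \eqref{starlog} for $\tilde H$, and Theorem \ref{exact} gives $\tilde H\notin\cI(B)$.
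\end{proof}

\section{Theorems 3 and 4}

Both examples combine a net of zeros with a heavy concentration of zeros near its center, a device taken from the proof of \cite[Theorem 3(b)]{NT}. What matters here is the exact shape of the hole left in the net.

In both constructions $M_k=4^k$, the points $a_k$ satisfy $H(a_k)=M_k$, and $\phi_k$ is an automorphism of $\D$ with $\phi_k(0)=a_k$. We write
\[
w_k=w(a_k),\qquad N_k=\lceil2^{-k}/w_k\rceil.
\]
Note that $w_k/3\le w\le3w_k$ on $\oD(a_k,1/2)$. We will arrange that
\begin{equation}\label{big}
-\log|B(a_k)|\ge N_kM_k\ge2^k/w_k.
\end{equation}
By Harnack's inequality, this prevents $-\log|B|$ from having a harmonic majorant on $\{a_k\}$.

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Throughout, $k\ge k_0$, where $k_0$ is large and $M_{k_0}>H(0)$. Put $r_k=e^{-M_k}$ and $R_k=M_k^{-2}$. Since $H$ is unbounded, it takes the value $M_k$ on every circle $|z|=t$ with $t$ close to $1$. So we can choose the points $a_k$ in such a way that the discs $D(a_k,1/2)$ are disjoint and $w_k\le4r_k^2$. Then
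\[
N_kw_k\le2^{1-k},\qquad N_k\ge w_k^{-1/2}.
\]
The function $H_k=H\circ\phi_k$ satisfies $|H_k-M_k|\le3/M_k$ on $\oD(0,R_k)$.

Let $X_k=\{r_k\omega:\omega^{N_k}=1\}$. Let $Y_k$ be a maximal subset of the annulus $\{r_k\le|x|\le R_k\}$ whose points are at pseudohyperbolic distance at least $r_k/2$ from each other. Then $\#Y_k\le CR_k^2/r_k^2$. Let $\Lambda$ consist of the points of all the sets $\phi_k(X_k)$ and $\phi_k(Y_k)$. Assign the weight $c_\lambda=\log(2/R_k)$ to the points of $\phi_k(X_k)$, and $c_\lambda=2M_k$ to those of $\phi_k(Y_k)$. Then
\begin{equation}\label{weights}
\sum_{\lambda\in\Lambda}c_\lambda w(\lambda)\le C\sum_k\bigl(k2^{-k}+M_kR_k^2\bigr)<\infty.
\end{equation}
In particular $\Lambda$ is the zero sequence of a Blaschke product $B$. We have $\rho(a_k,\Lambda)=r_k=e^{-H(a_k)}$, and the zeros in $\phi_k(X_k)$ give \eqref{big}. Hence $H\notin\cH(B)$.

To prove that $H\in\cI(B)$, let $A$ be an interpolating sequence which satisfies \eqref{starlog}. It is disjoint from $\Lambda$, so we may assume that it is infinite. We claim that $A$ meets only finitely many of the discs $D(a_k,R_k)$. Suppose that $a=\phi_k(z)\in A$ with $|z|<R_k$. Then
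\begin{equation}\label{slack}
s_A(a)\le H_k(x)+\log\rho(z,x),\qquad x\in X_k\cup Y_k.
\end{equation}
If $|z|\ge r_k/2$, some $x\in X_k\cup Y_k$ satisfies $\rho(z,x)\le2r_k/3$. The right-hand side of \eqref{slack} is then at most $3/M_k+\log(2/3)<0$, which is impossible. So $|z|<r_k/2$.

We now average \eqref{slack} over $X_k$, writing $N$, $r$, $M$ for $N_k$, $r_k$, $M_k$. The average of $P(x,\zeta)$ over $x\in X_k$ is $P(r^N,\zeta^N)$. So the Herglotz representation bounds the average of $H_k$ by $M(1+r^N)/(1-r^N)$. Moreover,
\[
\prod_{x\in X_k}\rho(z,x)=\frac{|z^N-r^N|}{|1-\bar z^Nr^N|}\le r^N\,\frac{1+2^{-N}}{1-2^{-N}}.
\]
Since $\log r=-M$ and $Mr^N\le e^{-N}$, we obtain $s_A(a)\le C2^{-N_k}$. On the other hand, Lemma \ref{weak} gives $s_A(a)\ge c(A)w_k/3$. As $N_k\ge w_k^{-1/2}$, these two bounds are incompatible for large $k$. This proves the claim.

Thus all but finitely many points $a\in A$ lie outside every disc $D(a_k,R_k)$. Such a point satisfies $G(a,\lambda)\le c_\lambda$ for all $\lambda\in\Lambda$. Indeed, $\rho(a,\lambda)\ge R_k/2$ if $\lambda\in\phi_k(X_k)$, while \eqref{starlog} gives $G(a,\lambda)\le\max\{\log2,H(\lambda)\}\le2M_k$ if $\lambda\in\phi_k(Y_k)$. By \eqref{weights} and Lemma \ref{away}, $-\log|B|$ has a harmonic majorant on $A$. Theorem \ref{exact} now gives $H\in\cI(B)$.
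\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Here $H(z)=\operatorname{Re}\frac{1+z}{1-z}$ and $k\ge1$. Consider
\[
u_k(x)=\log|x|+M_kH(x)=\log|\Phi_k(x)|,\qquad\Phi_k(x)=x\exp\Bigl(M_k\frac{1+x}{1-x}\Bigr).
\]
We claim that for each $z\in\D$ the disc $D(z,r)$, with $r=e^{-M_kH(z)}$, contains a point where $u_k>0$. The mean of $u_k$ over $\partial D(z,r)$, with respect to harmonic measure at $z$, equals
\[
\log\max(r,|z|)+M_kH(z)\ge0.
\]
So if $u_k\le0$ in $D(z,r)$, then $|\Phi_k|=1$ on the boundary circle. By reflection $\Phi_k$ would be rational, whereas it has an essential singularity at $1$. This proves the claim.

By compactness of $\oD(0,1/2)$, there are a finite set $Y_k\subset\D$ and a number $t_k>0$ such that
\begin{equation}\label{net}
u_k\ge t_k\text{ on }Y_k,\qquad\rho(z,Y_k)<e^{-M_kH(z)}\text{ for }|z|\le\tfrac12.
\end{equation}
Taking $z=0$, we find $x_k\in Y_k$ with $|x_k|<e^{-M_k}<1/4$.

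For any point $a_k$ on the horocycle $\{H=M_k\}$ we can choose $\phi_k$ with $\phi_k(1)=1$, and then $H\circ\phi_k=M_kH$. Since $Y_k$ and $t_k$ do not depend on $a_k$, we can choose the points $a_k$ inductively, so close to $1$ that $w_k\le2^{-k}$,
\[
\sum_{\lambda\in\phi_k(Y_k)}(1+3H(\lambda))w(\lambda)\le2^{-k},
\]
and
\[
G(a_j,\lambda)\le2^{-j}t_k\qquad\text{for }j\ne k,\ \lambda\in\phi_k(Y_k).
\]
Let $B$ be the Blaschke product whose zeros $\Lambda$ are the points of the sets $\phi_k(Y_k)$, together with $N_k$ additional copies of each $\phi_k(x_k)$. Then \eqref{big} holds.

Let $A=\{a_k\}$. For $\lambda=\phi_k(y)$ with $y\in Y_k$, \eqref{net} gives
\[
G_A(\lambda)\le-\log|y|+t_k\le M_kH(y)=H(\lambda).
\]
So $|B_A|\ge e^{-H}$ on $\Lambda$. An identity $B_Ag=1+Bh$ with $g,h\in\N$ would contradict \eqref{big}. Hence $H\notin\cI(B)$.

Now let $\rho(z,\Lambda)\ge e^{-H(z)}$. By \eqref{net}, $z$ lies outside all the discs $\oD(a_k,1/2)$, so $G(z,\phi_k(x_k))\le\log4<2$ for all $k$. Moreover $G(z,\lambda)\le1+3H(\lambda)$ for every $\lambda\in\Lambda$: this is clear if $\rho(z,\lambda)>1/2$, and otherwise $G(z,\lambda)\le H(z)\le3H(\lambda)$. Apply Lemma \ref{away} with the weight $2$ for the additional copies and the weight $1+3H(\lambda)$ for the other zeros. It shows that $H\in\cH(B)$.
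\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
By Theorem \ref{sharp}, if $H+\log(1/\gamma)$ belongs to one of the classes $\cI(B)$, $\cH(B)$, then $H+\log(1/\gamma')$ belongs to the other for all $\gamma<\gamma'\le1$. So the two infima agree. For the second assertion, apply Theorem \ref{examples}(a) to $H+\log(1/\delta)$. This function belongs to $\cI(B)$, so $\delta(B,H)\le\delta$. It does not belong to $\cH(B)$, so $\delta(B,H)\ge\delta$ by the first assertion.
\end{proof}

The next proof begins with the argument of \cite[Theorem 4]{NT}, where the exponent was $p=1$, and counts areas more carefully.

\begin{proof}[Proof of Theorem \ref{range}]
(a) We first show that, under the hypothesis, $H\in\cH(B)$ implies $tH\in\cH(B)$ for every $t>1$. Let $z$ satisfy $\rho(z,\Lambda)\ge e^{-tM}$, where $M=H(z)$. By Lemma \ref{away} we may assume that $M$ is large. Put $\eta=(2-p)/4$ and $R=e^{-\eta M}$. By Harnack's inequality, $H\ge M-\log2$ on $D(z,R)$.

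Move $z$ to the origin by an automorphism. At most $Ce^{pM}$ of the discs $D(\lambda,2e^{-M})$, $\lambda\in\Lambda$, meet $D(0,R)$. Their total Euclidean area is at most $4\pi Ce^{-4\eta M}<\pi R^2$. Hence there is $\tilde z\in D(z,R)$ with
\[
\rho(\tilde z,\Lambda)\ge2e^{-M}\ge e^{-H(\tilde z)}.
\]
If $\rho(z,\lambda)\ge2R$, Harnack's inequality gives $G(z,\lambda)\le3G(\tilde z,\lambda)$. Otherwise $G(\tilde z,\lambda)\ge\log(1/(3R))\ge\eta M/2$, while $G(z,\lambda)\le tM$. Summing over $\lambda$, we get
\[
-\log|B(z)|\le-C_1\log|B(\tilde z)|,\qquad C_1=\max\{3,2t/\eta\}.
\]
If $U$ is a majorant associated with $H\in\cH(B)$, the right-hand side is at most $C_1U(\tilde z)\le3C_1U(z)$. So $tH\in\cH(B)$.

Now fix $p/2<\theta<1$. The function $\theta H$ satisfies the hypothesis with the exponent $p/\theta<2$. If $H$ belongs to either class, then $\theta H\in\cH(B)$, by monotonicity or by Theorem \ref{sharp}(b). By the above, all positive multiples of $H$ belong to $\cH(B)$. By Theorem \ref{sharp}(a), they also belong to $\cI(B)$.

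(b) Carry out the construction of Theorem \ref{examples}(a) with
\[
H(z)=\frac12\log\frac2{|1-z|},\qquad a_k=1-2r_k^2.
\]
Then $H(a_k)=M_k$ and $2r_k^2\le w_k\le4r_k^2$, and the discs $D(a_k,3/4)$ are disjoint. The function $n_\Lambda$ vanishes outside these discs. On $D(a_k,3/4)$ we have $n_\Lambda\le N_k+\#Y_k\le Cr_k^{-2}$ and $e^{2H(z)}=2/|1-z|\ge cr_k^{-2}$. So $n_\Lambda\le Ce^{2H}$, although $H\in\cI(B)\setminus\cH(B)$.
\end{proof}

\section{Smirnov quotient algebras}

Let $QB_+(\D)$ be the cone of positive quasi-bounded harmonic functions. The Smirnov class $\N^+$ consists of the analytic functions $f$ such that $\log|f|$ has a majorant in $QB_+(\D)$. By \cite[Satz 4]{M}, functions $f_1,\dots,f_n\in\N^+$ generate $\N^+$ as an ideal if and only if $-\log\sum|f_i|$ has a majorant in $QB_+(\D)$.

Singular inner functions are not units of $\N^+$, so we consider an arbitrary inner function $I$, with zeros $\Lambda$. Define $\cI_{QB}(I)$ and $\cH_{QB}(I)$ like $\cI(B)$ and $\cH(B)$, with $I$, $\N^+$ and $QB_+(\D)$ in place of $B$, $\N$ and $\Har$. The analogue of \eqref{NT} for Blaschke products is \cite[Theorem 6]{NT}. Put
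\[
E_H=\{z\in\D:\rho(z,\lambda)\ge e^{-H(\lambda)}\text{ for all }\lambda\in\Lambda\}.
\]

\begin{theorem}\label{smirnov}
Let $I$ be an inner function and let $H\in QB_+(\D)$.
\begin{enumerate}[(a)]
\item Conditions (a), (b) and (c) of Theorem \ref{exact} remain equivalent for $\N^+/I\N^+$, with quasi-bounded majorants of $-\log|I|$.
\item If $-\log|I|$ has a quasi-bounded harmonic majorant on $E_H$, then $H\in\cI_{QB}(I)$. Conversely, if $H+\eps\in\cI_{QB}(I)$ for some $\eps>0$, then such a majorant exists.
\item For Blaschke products, Theorems \ref{sharp}, \ref{exact}, \ref{examples}(a) and \ref{range} hold for the Smirnov class, all harmonic functions being quasi-bounded.
\end{enumerate}
\end{theorem}

The only new ingredient is a substitute for Theorem \ref{test}. The first step of its proof is a known type of criterion (compare \cite{HMNT}), which we prove for completeness.

\begin{lemma}\label{qb}
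If a locally bounded function $\varphi\colon\D\to[0,\infty)$ has a quasi-bounded harmonic majorant on every interpolating sequence, then it has one on $\D$.
\end{lemma}

\begin{proof}
We first show that $\varphi$ has a quasi-bounded majorant on $\D$ if and only if $m(\varphi_L)\to0$ as $L\to\infty$. If $\varphi$ is majorized by the Poisson integral $P[v]$ of $v\in L^1(\T)$, then $\varphi_L\le2P[(v-L/2)^+]$, and so $m(\varphi_L)\to0$.

Conversely, choose positive numbers $L_j\uparrow\infty$ and functions $U_j\in\Har$ with $U_j\ge\varphi_{L_j}$ and $U_j(0)\le2^{-j}$. Let $\Phi_j$ be analytic with real part $U_j$ and $\Phi_j(0)=U_j(0)$. With $L=L_{j+1}$, put
\[
V_j=2L-2L^2\operatorname{Re}\frac1{L+\Phi_j}.
\]
This function is harmonic, $V_j(0)\le2^{1-j}$, and
\[
2L\ge V_j\ge\frac{2LU_j}{L+U_j}\ge\min(U_j,L).
\]
Hence $V_j\ge\varphi$ on $\{L_j<\varphi\le L_{j+1}\}$, and $L_1+\sum_jV_j$ is a quasi-bounded majorant of $\varphi$.

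Now suppose that $\varphi$ has no quasi-bounded majorant. Since $m(\varphi_L)$ is nonincreasing in $L$, there is $t>0$ with $m(\varphi_L)>t$ for all $L$. Lemma \ref{glue} with $\eps_n=1/2$ and $t_n=t$ gives an interpolating sequence $A=\bigcup A_n$. Let $\psi$ be equal to $\varphi$ on $A$ and to $0$ elsewhere. By \eqref{herglotz} applied to $A_n$, we have $m(\psi_n)\ge t/144$ for all $n$. So $\varphi$ has no quasi-bounded majorant on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smirnov}]
By Lemmas \ref{qb} and \ref{split}, Corollary \ref{extract} holds for quasi-bounded majorants. The majorants given by Lemmas \ref{away} and \ref{weak} are already quasi-bounded, and so is the function $H$ used in Theorem \ref{range}(b). Therefore the proofs in Sections 3 and 4 apply as they stand, with the Corona Theorem for $\N^+$. This gives (c). The proof of the equivalence of the first three conditions of Theorem \ref{exact} uses only that $B$ is analytic, bounded by $1$ and has zeros $\Lambda$. This gives (a).

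The first assertion of (b) follows from (a), because $|B_A|\ge e^{-H}$ on $\Lambda$ implies $A\subset E_H$. For the second, suppose that $-\log|I|$ has no quasi-bounded majorant on $E_H$, which is closed and disjoint from $\Lambda$. Then, for any $\eta>0$, it has none on some sequence $A\subset E_H$ with $s_A\le\eta$. Let $R=e^{-\eps/2}$. If $\eta$ is small enough in terms of $\eps$, the discs $\oD(a,R)$, $a\in A$, are disjoint, and Harnack's inequality gives
\[
G_A\le G(\cdot,a)+\eps/2\quad\text{on }\oD(a,R).
\]
In particular $G_A\le\eps$ on their boundaries, and by Lemma \ref{potential}(b) also outside them. Since $G(a,\lambda)\le H(\lambda)$ for all $a\in A$ and $\lambda\in\Lambda$, we obtain $G_A\le H+\eps$ on $\Lambda$. By (a), $H+\eps\notin\cI_{QB}(I)$.
\end{proof}

\begin{thebibliography}{HMNT}

\bibitem[AS]{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

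\bibitem[BNOT]{BNOT} A. Borichev, A. Nicolau, M. Ouna\"ies and P. J. Thomas, \emph{Sharp invertibility in quotient algebras of $H^\infty$}, J. Funct. Anal. \textbf{290} (2026), 111417.

\bibitem[BNT]{BNT} A. Borichev, A. Nicolau and P. J. Thomas, \emph{Harmonic and superharmonic majorants on the disk}, Bull. London Math. Soc. \textbf{38} (2006), 250--260.

\bibitem[Ga]{Ga} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem[GMN]{GMN} P. Gorkin, R. Mortini and N. Nikolski, \emph{Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras}, J. Funct. Anal. \textbf{255} (2008), 854--876.

\bibitem[HMNT]{HMNT} A. Hartmann, X. Massaneda, A. Nicolau and P. J. Thomas, \emph{Interpolation in the Nevanlinna and Smirnov classes and harmonic majorants}, J. Funct. Anal. \textbf{217} (2004), 1--37.

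\bibitem[MNT]{MNT} X. Massaneda, A. Nicolau and P. J. Thomas, \emph{The Corona Property in Nevanlinna quotient algebras and interpolating sequences}, J. Funct. Anal. \textbf{276} (2019), 2636--2661.

\bibitem[MT]{MT} X. Massaneda and P. J. Thomas, \emph{From $H^\infty$ to $\N$. Pointwise properties and algebraic structure in the Nevanlinna class}, Concr. Oper. \textbf{7} (2020), 91--115.

\bibitem[M]{M} R. Mortini, \emph{Zur Idealstruktur von Unterringen der Nevanlinna-Klasse $N$}, Travaux math\'ematiques I, S\'em. Math. Luxembourg, 1989, 81--91.

\bibitem[NT]{NT} A. Nicolau and P. J. Thomas, \emph{Invertibility threshold for Nevanlinna quotient algebras}, Canad. J. Math., published online 2021; arXiv:1904.06908.

\bibitem[NV]{NV} N. Nikolski and V. Vasyunin, \emph{Invertibility threshold for $H^\infty$ trace algebras, and effective matrix inversions}, St. Petersburg Math. J. \textbf{23} (2012), 57--73.

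\end{thebibliography}

\end{document}
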